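\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\meas}{\operatorname{meas}}

\begin{document}

\begin{center}
\Large\textbf{Almost Periodicity in Chaos under Strong Coupling}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{Abstract}\end{center}

\noindent
Chaos with a skeleton of almost periodic motions can be produced by feeding a chaotic signal into a quasilinear system. Akhmet and Fen proved this for nonlinearities with a small Lipschitz constant and for bi-Lipschitz couplings. We show that both restrictions can be removed when the coupling is strong and typical.

We study $y'=Ay+G(t,y)+\lambda BH(x(t))$, where $A$ is stable and $G$ is bounded, smooth and almost periodic, with an arbitrarily large derivative. The inputs $x(t)$ form a finite-dimensional family and do not come to rest. If $(A,B)$ is controllable, then for almost every coupling $H$ and all large $\lambda$ the system is exponentially convergent along \emph{every} input. It then replicates Li-Yorke chaos with infinitely many almost periodic motions, as well as chaos through a cascade. The coupling may be scalar, whatever the dimensions. Controllability is also necessary: without it, there is a nonlinearity for which no coupling and no gain produce even one almost periodic solution.

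\medskip\noindent\textbf{Keywords:} Chaos with almost periodic motions; Li-Yorke chaos; Cascade of almost periodic solutions; Strong coupling; Kalman rank condition

\section{Introduction}

In the chaos of Li and Yorke \cite{LY}, and in the chaos that ends a period-doubling cascade \cite{Feig}, irregular motions coexist with infinitely many periodic ones. Seifert \cite{Seif} considered chaos in which almost periodic motions play this part. Akhmet and Fen \cite{AF} obtained chaos of that kind in differential equations of any dimension, by applying their replication method \cite{AF13} to an almost periodically forced system.

This paper is concerned with the system
\begin{equation}\label{main}
y'=Ay+G(t,y)+\lambda BH(x(t)),\qquad y\in\R^n .
\end{equation}
The eigenvalues of the real matrix $A$ have negative real parts, and $G$ is bounded and almost periodic in $t$. The input $x(t)$ takes values in a compact set $\Lambda\subset\R^m$, the coupling $H:\Lambda\to\R^l$ is continuous, $B$ is a real $n\times l$ matrix, and $\lambda>0$ is the gain.

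The results of \cite{AF} concern $B=I$ and $\lambda=1$, and they rest on two assumptions. First, the Lipschitz constant of $G$ is so small that the system without input is already contracting. Second, $H$ is bi-Lipschitz, so the response needs at least as many dimensions as $\Lambda$. Both assumptions are kept in the study of relay systems \cite{AFK}. In \cite{AFFK} the unperturbed system has a homoclinic orbit, but the coupling is bi-Lipschitz and small, and the result is local.

Our purpose is to remove both assumptions. The main result, Theorem \ref{thm:main}, shows that almost every sufficiently strong coupling replicates the chaos, for each bounded smooth $G$, if and only if
\begin{equation}\label{kalman}
\operatorname{rank}\,[B,AB,\dots,A^{n-1}B]=n .
\end{equation}
The system without input may be multistable, or may have no almost periodic solution. The contraction is created by the input. A strong input moves the response quickly through space, and the derivative of a bounded function has small averages along most fast curves. The difficulty is to obtain this for all the uncountably many inputs, all initial states and all large gains at once, although the input acts only through $B$.

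That forcing can stabilize is an old idea. It underlies dither \cite{ZS} and open-loop contraction design \cite{LBS}, where the input is designed for the purpose. The closest result known to us on almost periodic solutions is due to Campos and Tarallo \cite{CT}. They obtain a unique almost periodic solution of a scalar equation with a jumping nonlinearity under one large almost periodic forcing term. Large white noise is known to synchronize systems whose drift is contracting far from the origin \cite{FGS}, for almost every noise path. In our setting the derivative of $G$ need not decay at infinity, the dimension is arbitrary, and no input is excluded.

Two of our tools are adapted from earlier work. Averaging a derivative along a random curve comes from regularization by noise \cite{Davie,CG,GG}. Polynomial perturbations of an observable, and the dimension count which gives property (P2) below, come from Sauer, Yorke and Casdagli \cite{SYC}. The main new step is the estimate of Lemma \ref{lem:curve}, which is strong enough to be summed over a whole chaotic set.

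Section \ref{s:prelim} treats bounded solutions under two properties of the coupling. Section \ref{s:avg} proves that almost every strong coupling has these properties. Cascades are considered in Section \ref{s:cascade} and Li-Yorke chaos in Section \ref{s:LY}. An example and concluding remarks follow in Sections \ref{s:ex} and \ref{s:con}.

\section{Preliminaries}\label{s:prelim}

Vectors carry the Euclidean norm and matrices the induced norm. Fix $N\ge1$ and $\omega>0$ with $\|e^{At}\|\le Ne^{-\omega t}$ for $t\ge0$. We assume that $G=G_0+G_1$, where the two terms satisfy the conditions below.

\begin{enumerate}
\item[\bf(C1)] $G_0$ is bounded, continuous, almost periodic in $t$ uniformly for $y$ in compact sets, and Lipschitz in $y$ with a constant $L_1<\omega/N$.
\item[\bf(C2)] The map $t\mapsto G_1(t,\cdot)$ is continuous and almost periodic with values in the space of bounded continuous functions on $\R^n$, with the supremum norm. The Jacobian $J=\partial G_1/\partial y$ exists, is bounded, and is uniformly continuous in $y$, uniformly in $t$.
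\end{enumerate}

Put $M=\sup\|G\|$ and fix $L\ge1$ with $\|J\|\le L$. No restriction is placed on $M$ or $L$. The case $G_1=0$ is that of \cite{AF}. The difference quotients of $G_1$ in $y$ converge uniformly, so $t\mapsto J(t,\cdot)$ is almost periodic in the supremum norm. Hence $J$ is uniformly continuous on $\R\times\R^n$, and the family $\{J(t,\cdot):t\in\R\}$ is totally bounded.

The inputs belong to a uniformly equicontinuous family $\mathscr A$ of functions $x:\R\to\Lambda$. Set
\[
\rho=1+\frac N\omega\Big(M+\lambda\max_\Lambda\|BH\|\Big).
\]
A $C^1$ function $y$ on an interval is an \emph{approximate response} to $x$ if
\[
\|y(t)\|\le\rho,\qquad \|y'(t)-Ay(t)-\lambda BH(x(t))\|\le M+1
\]
on that interval. The approximate responses to a given input form a convex set.

Fix $\alpha\in(0,\omega-NL_1)$. Then fix $\varepsilon_*\in(0,1/(2L))$ so small that
\[
\beta_0:=\frac{\varepsilon_*+L\varepsilon_*(2\|A\|+L)+(1+L\varepsilon_*)L_1}{1-L\varepsilon_*}\le\frac{\omega-\alpha}{N}.
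\]
We consider two properties of the pair $(H,\lambda)$.

\begin{enumerate}
\item[\bf(P1)] There is $\tau\in(0,\varepsilon_*]$ such that, for all $x\in\mathscr A$, all $t_0\in\R$ and every approximate response $y$ to $x$ on $[t_0,t_0+2]$,
\[
\int_{t_0}^{t_0+1}\Big\|\frac1\tau\int_t^{t+\tau}J(s,y(s))\,ds\Big\|\,dt\le\varepsilon_* .
\]
\item[\bf(P2)] For each $\epsilon_0>0$ there is $\epsilon_1>0$ such that, for $x,\bar x\in\mathscr A$ and $t\in\R$, the inequality $\|x(t)-\bar x(t)\|\ge\epsilon_0$ implies
$\max_{s\in[t,t+1]}\|BH(x(s))-BH(\bar x(s))\|\ge\epsilon_1$.
\end{enumerate}

Conditions (C1) and (C2) are assumed in the next three lemmas. The first uses the classical change of variables of averaging theory.

\begin{lemma}\label{lem:stab}
If (P1) holds, there is $C_0$ with the following property. Let $y$ solve (\ref{main}) on $[t_0,t_1+2]$ with $x\in\mathscr A$. Let $\bar y$ solve the same equation with an additional continuous term $r(t)$, where $\|r\|\le\eta\le1$. If $\|y\|,\|\bar y\|\le\rho$, then
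\[
\|\bar y(t)-y(t)\|\le C_0e^{-\alpha(t-t_0)}\|\bar y(t_0)-y(t_0)\|+C_0\eta,\qquad t_0\le t\le t_1 .
\]
\end{lemma}

\noindent\textbf{Proof.} The difference $z=\bar y-y$ satisfies $z'=(A+K(t))z+f(t)$, where
\[
K(t)=\int_0^1J(t,y+\theta z)\,d\theta,\qquad \|f\|\le L_1\|z\|+\eta .
\]
Define
\[
\overline K(t)=\frac1\tau\int_t^{t+\tau}K(s)\,ds,\qquad P(t)=\int_t^{t+\tau}\Big(1-\frac{s-t}\tau\Big)K(s)\,ds .
\]
Then $P'=\overline K-K$ and $\|P\|\le L\varepsilon_*<1/2$. Each $y+\theta z$ is an approximate response to $x$. By (P1), the integral of $\|\overline K\|$ is at most $\varepsilon_*$ over every unit interval that starts in $[t_0,t_1]$.

The function $w=(I+P)z$ satisfies
\[
w'=Aw+\big[\overline K+P(A+K)-AP\big]z+(I+P)f .
\]
Thus $\|w'-Aw\|\le\beta(t)\|w\|+2\eta$, where $\beta\ge0$ has integral at most $\beta_0$ over each of these unit intervals. Variation of constants and the Gronwall inequality give
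\[
\|w(t)\|\le N E(t_0,t)\|w(t_0)\|+2N\eta\int_{t_0}^tE(s,t)\,ds,
\]
where $E(s,t)=\exp\big(-\omega(t-s)+N\int_s^t\beta\big)\le e^{N\beta_0}e^{-\alpha(t-s)}$. Since $\frac12\|z\|\le\|w\|\le\frac32\|z\|$, the lemma follows. $\square$

\begin{lemma}\label{lem:bdd}
Suppose that (P1) holds.
\begin{enumerate}
\item[i.] For each $x\in\mathscr A$, system (\ref{main}) has exactly one solution $\phi_x$ that is bounded on $\R$. Every solution approaches it at the rate $e^{-\alpha t}$.
\item[ii.] If $x$ is almost periodic, so is $\phi_x$.
\item[iii.] For each $\epsilon>0$ there are $\delta,E>0$ such that, for $x,\bar x\in\mathscr A$ and $t\in\R$, the inequality $\|x-\bar x\|<\delta$ on $[t-E,t+2]$ implies $\|\phi_x(t)-\phi_{\bar x}(t)\|<\epsilon$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.} The solution with $y(-j)=0$ has norm at most $\rho-1$ for $t\ge-j$. A subsequence of these solutions converges locally uniformly to a solution bounded on $\R$. By variation of constants, every solution bounded on $\R$ has norm at most $\rho-1$, and every solution eventually has norm at most $\rho$. Lemma \ref{lem:stab} with $\eta=0$ now gives the attraction. Letting $t_0\to-\infty$ gives the uniqueness.

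Let $x$ be almost periodic and $\eta\in(0,1]$. The common $\eta/2$-almost periods $T$ of $\lambda BH(x(t))$ and of $G$ on the ball $\|y\|\le\rho$ are relatively dense. Apply Lemma \ref{lem:stab} to $\bar y=\phi_x(\cdot+T)$ and let $t_0\to-\infty$. We obtain $\sup_t\|\phi_x(t+T)-\phi_x(t)\|\le C_0\eta$, which proves (ii).

For (iii), take $r=\lambda B(H(\bar x)-H(x))$. If $\delta$ is small, then $\|r\|\le\eta$ on $[t-E,t+2]$. Hence $\|\phi_x(t)-\phi_{\bar x}(t)\|\le2\rho C_0e^{-\alpha E}+C_0\eta$. $\square$

\begin{lemma}\label{lem:sep}
Suppose that (P1) and (P2) hold. For each $\epsilon_0>0$ there are $\epsilon_2,\overline\Delta>0$ such that, if $x,\bar x\in\mathscr A$ and $\|x(t)-\bar x(t)\|\ge\epsilon_0$, then $\|\phi_x-\phi_{\bar x}\|>\epsilon_2$ on a subinterval of $[t,t+2]$ of length $\overline\Delta$. In particular, $x\mapsto\phi_x$ is one-to-one.
\end{lemma}

\noindent\textbf{Proof.} Put $z=\phi_{\bar x}-\phi_x$ and $r=\lambda B(H(\bar x)-H(x))$. Then $\|z'-r\|\le L_2\|z\|$, with $L_2=\|A\|+L_1+L$. By (P2), $\|r(s_0)\|\ge\lambda\epsilon_1$ for some $s_0\in[t,t+1]$. By equicontinuity there is $\delta\in(0,1/2]$, independent of $x,\bar x,t$, such that $\|r(s)-r(s_0)\|\le\lambda\epsilon_1/2$ on $[s_0,s_0+\delta]$. Therefore
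\[
\frac{\lambda\epsilon_1\delta}2\le\Big\|\int_{s_0}^{s_0+\delta}r(s)\,ds\Big\|\le(2+L_2)\max_{[s_0,s_0+\delta]}\|z\| .
\]
Since $z'$ is bounded independently of $x$ and $\bar x$, the assertion follows. $\square$

\section{Averaging under Strong Coupling}\label{s:avg}

Let $\mathscr S\subset C([0,1],\Lambda)$ be the set of segments $s\mapsto x(t+s)$, where $x\in\mathscr A$ and $t\in\R$. For $c\in(0,1]$, call a moment $t$ \emph{$c$-regular} for $x$ if some coordinate $u$ of $x$ satisfies $|u(s)-u(s')|\ge c|s-s'|$ for all $s,s'\in[t,t+c]$. We impose two conditions on the inputs.

\begin{enumerate}
\item[\bf(C3)] The functions in $\mathscr A$ have a common Lipschitz constant $V$. There is a positive integer $d$ such that $\mathscr S$ can be covered by $O(\delta^{-d})$ sets of diameter $\delta$ as $\delta\to0$.
\item[\bf(C4)] For each $\eta>0$ there is $c\in(0,1]$ such that, for every $x\in\mathscr A$ and every unit interval, the moments of the interval that are not $c$-regular for $x$ have measure at most $\eta$.
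\end{enumerate}

Lemma \ref{lem:ode} below verifies these conditions for solutions of differential equations which do not come to rest. Put
\[
k=4n(n+d+2),
\]
and fix an integer $D\ge5nk$. Let $\mathscr P$ be the space of polynomial maps $\R^m\to\R^l$ of degree at most $D$. It carries the Euclidean norm and the Lebesgue measure of the coefficients. Conditions (C1)--(C4) and (\ref{kalman}) are assumed throughout this section.

\subsection{Averaging along One Input}

Fix $c>0$ and put $U=\max_{x\in\Lambda}\|x\|$. A function $u$ on an interval is \emph{admissible} if $|u|\le U$ and $c|s-s'|\le|u(s)-u(s')|\le V|s-s'|$. The first lemma says that polynomials in $u$ can steer the linear system through prescribed points.

\begin{lemma}\label{lem:int}
Let $j\ge1$ and $r\ge0$ be integers, and let $\delta\in(0,1]$. There are $\tau_0\in(0,1]$ and $C$ with the following property. Let $0<\tau\le\tau_0$, let $u$ be admissible on $[t_0,t_0+\tau]$, and let $t_0<t_1<\dots<t_j\le t_0+\tau$ satisfy $t_i-t_{i-1}\ge\delta\tau$. For any vectors $w_i\in\R^n$ and $z_{ib}\in\R^l$ of norm at most $1$, there is a polynomial $q:\R\to\R^l$ of degree less than $j(n+r)$ such that
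\[
\int_{t_{i-1}}^{t_i}e^{A(t_i-s)}Bq(u(s))\,ds=w_i,\qquad q^{(b)}(u(t_i))=z_{ib}\qquad(1\le i\le j,\ 0\le b<r),
\]
and $\|q\|\le C\tau^{1-n-j(n+r)}$.
\end{lemma}

\noindent\textbf{Proof.} By the Cayley--Hamilton theorem, $e^{At}=\sum_{a=0}^{n-1}f_a(t)A^a$, where $f_a(t)=t^a/a!+O(t^n)$. By (\ref{kalman}), we can write $w_i=\sum_{a=0}^{n-1}A^aBw_{ia}$ with $\|w_{ia}\|\le C$. Rescale by
\[
t_i=t_0+\tau\sigma_i,\qquad \tilde u(\sigma)=\frac{u(t_0+\tau\sigma)-u(t_0)}\tau,\qquad q(v)=\tilde q\Big(\frac{v-u(t_0)}\tau\Big).
\]
It suffices to solve
\[
\int_{\sigma_{i-1}}^{\sigma_i}\tau^{-a}f_a\big(\tau(\sigma_i-\sigma)\big)\,\tilde q(\tilde u(\sigma))\,d\sigma=\tau^{-a-1}w_{ia},\qquad
\tilde q^{(b)}(\tilde u(\sigma_i))=\tau^bz_{ib}.
\]
For each component of $\tilde q$, this is a square linear system of size $j(n+r)$. Its matrix depends continuously on $\tau$, $\tilde u$ and the $\sigma_i$. It extends continuously to $\tau=0$, where the kernels become $(\sigma_i-\sigma)^a/a!$.

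The matrix is invertible at $\tau=0$. Indeed, let a scalar polynomial $\tilde q$ lie in its kernel. On each interval $(\sigma_{i-1},\sigma_i)$, the function $\tilde q\circ\tilde u$ is orthogonal to all polynomials of degree less than $n$, so it has at least $n$ zeros there. In addition, $\tilde q$ vanishes to order $r$ at each $\tilde u(\sigma_i)$, $1\le i\le j$. As $\tilde u$ is one-to-one, $\tilde q$ has at least $j(n+r)$ zeros counted with multiplicity. Hence $\tilde q=0$.

By the Arzel\`a--Ascoli theorem, $\tilde u$ and the $\sigma_i$ range over a compact set on which the above argument applies. So the inverse matrices are uniformly bounded for small $\tau$, and $\|\tilde q\|\le C\tau^{-n}$. Passing from $\tilde q$ to $q$ costs a factor of at most $C\tau^{1-j(n+r)}$. $\square$

\medskip
For $\xi\in\mathscr S$ and $p\in\mathscr P$, put
\[
v_p(t)=\int_0^te^{A(t-s)}Bp(\xi(s))\,ds .
\]

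\begin{lemma}\label{lem:curve}
Let $\Gamma:\R^n\to\R$ be bounded. Suppose that its derivative $g$ in the direction of a unit vector $e$ is uniformly continuous, with $|g|\le L$. Let $\mathscr K$ be a ball about the origin of $\mathscr P$, and let $\varepsilon,c\in(0,1]$. For every sufficiently small $\tau>0$ there is $C$ such that
\[
\meas\Big\{p\in\mathscr K:\ \Big|\frac1\tau\int_0^\tau g\big(\psi(t)+\lambda v_p(t)\big)\,dt\Big|>\varepsilon\Big\}\le C\lambda^{-(n+d+2)}
\]
for all $\lambda\ge1$, all continuous $\psi:[0,1]\to\R^n$, and all $\xi\in\mathscr S$ for which $0$ is $c$-regular.
\end{lemma}

\noindent\textbf{Proof.} Some coordinate $u$ of $\xi$ is admissible on $[0,c]$. Let $\mathscr Q\subset\mathscr P$ consist of the polynomials of degree less than $5nk$ in this coordinate alone. Fix the coefficients of all other monomials and absorb their contribution into $\psi$. By Fubini's theorem, it is enough to prove the estimate for $q$ in a fixed ball $\mathscr K'\subset\mathscr Q$, uniformly in $\psi$.

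Put
\[
\delta=\frac{\varepsilon}{16kL},\qquad h=\lambda^{-1/(4n)} .
\]
Take $\tau\le c/2$ so small that Lemma \ref{lem:int} applies with $j=k$, $r=4n$ and this $\delta$. Below, constants may depend on $\tau$, but not on $\xi$, $\psi$, $\lambda$ or the chosen moments. By enlarging $C$, we may assume that $\lambda$ exceeds any such constant. In particular, $h\le\tau$.

\emph{Step 1. Local averages.} For $t\in[0,\tau]$, set
\[
X_t(q)=\frac1h\int_0^hg\big(\psi(t+\sigma)+\lambda v_q(t+\sigma)\big)\,d\sigma .
\]
For $\zeta=(w,z_0,\dots,z_{4n-1})\in Z=\R^n\times(\R^l)^{4n}$, define
\begin{align*}
Y_t(\sigma;\zeta)&=e^{A\sigma}w+\int_0^\sigma e^{A(\sigma-s)}B\sum_{b=0}^{4n-1}\frac{z_b}{b!}\big(u(t+s)-u(t)\big)^b\,ds,\\
\widetilde X_t(\zeta)&=\frac1h\int_0^hg\big(\psi(t+\sigma)+\lambda Y_t(\sigma;\zeta)\big)\,d\sigma .
\end{align*}
Let $\zeta_t(q)=\big(v_q(t),q(u(t)),\dots,q^{(4n-1)}(u(t))\big)$. For $q\in\mathscr K'$ and $0\le\sigma\le h$, Taylor's formula gives
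\[
\lambda\big\|v_q(t+\sigma)-Y_t(\sigma;\zeta_t(q))\big\|\le C\lambda h^{4n+1}=Ch .
\]
Since $g$ is uniformly continuous, for large $\lambda$ we have
\begin{equation}\label{close}
\big|X_t(q)-\widetilde X_t(\zeta_t(q))\big|\le\varepsilon/4 .
\end{equation}

\emph{Step 2. A second moment.} Let $\mathbb E$ denote integration with respect to the standard Gaussian measure on $Z$. We claim that
\begin{equation}\label{second}
\mathbb E\,\widetilde X_t^2\le Ch .
\end{equation}
Take $0\le\sigma_1<\sigma_2\le h$, and put $\Delta=\sigma_2-\sigma_1$. Apply Lemma \ref{lem:int} with $j=1$, $r=0$, $\delta=1$ on $[t+\sigma_1,t+\sigma_2]$. It gives a polynomial $q_*$ of degree less than $n$ with
\[
\int_{\sigma_1}^{\sigma_2}e^{A(\sigma_2-s)}Bq_*(u(t+s))\,ds=e,\qquad\|q_*\|\le C\Delta^{1-2n}.
\]
Define $\zeta_*\in Z$ by $z_b=q_*^{(b)}(u(t))$ and $w=-\int_0^{\sigma_1}e^{-As}Bq_*(u(t+s))\,ds$. Then
\[
Y_t(\sigma_1;\zeta_*)=0,\qquad Y_t(\sigma_2;\zeta_*)=e,\qquad\|\zeta_*\|\le C\Delta^{1-2n}.
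\]

Write $F_i(\zeta)=g\big(\psi(t+\sigma_i)+\lambda Y_t(\sigma_i;\zeta)\big)$ and $W(\zeta)=\Gamma\big(\psi(t+\sigma_2)+\lambda Y_t(\sigma_2;\zeta)\big)$. The map $Y_t$ is linear in $\zeta$. So $F_1$ is constant along lines parallel to $\zeta_*$, and $\partial_{\zeta_*}W=\lambda F_2$. Integration by parts along these lines yields
\[
|\mathbb E\,F_1F_2|=\lambda^{-1}\big|\mathbb E\,\langle\zeta,\zeta_*\rangle F_1W\big|\le C\lambda^{-1}\Delta^{1-2n}.
\]
If $\Delta\ge h^2$, the right-hand side is at most $Ch^2$, because $\lambda^{-1}=h^{4n}$. The pairs with $|\sigma_2-\sigma_1|<h^2$ occupy a fraction at most $2h$ of $[0,h]^2$, and for them $|F_1F_2|\le L^2$. Averaging over $[0,h]^2$ proves (\ref{second}).

On a bounded set, Lebesgue measure is at most a constant multiple of Gaussian measure. Hence, for any fixed ball $Z'\subset Z$, Chebyshev's inequality gives
\begin{equation}\label{one}
\meas\{\zeta\in Z':|\widetilde X_t(\zeta)|>\varepsilon/4\}\le Ch .
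\end{equation}

\emph{Step 3. Several moments at once.} Call $(t_1,\dots,t_k)\in[0,\tau]^k$ \emph{spaced} if the points $0,t_1,\dots,t_k$ are at mutual distances at least $\delta\tau$. For such a tuple, consider the linear map
\[
\Phi:\mathscr Q\to Z^k,\qquad\Phi(q)=\big(\zeta_{t_1}(q),\dots,\zeta_{t_k}(q)\big).
\]
Arrange the points in increasing order and put $t_0=0$. The integrals in Lemma \ref{lem:int} then equal $v_q(t_i)-e^{A(t_i-t_{i-1})}v_q(t_{i-1})$. So $\Phi$ is onto, and it has a right inverse of norm at most $C$. Also, $\Phi(\mathscr K')\subset(Z')^k$ for a fixed ball $Z'$. It follows that
\[
\meas\big(\mathscr K'\cap\Phi^{-1}(\Omega)\big)\le C\meas\big(\Omega\cap(Z')^k\big)
\]
for every Borel set $\Omega\subset Z^k$. Apply this to a product of the sets in (\ref{one}), and use (\ref{close}). We obtain
\begin{equation}\label{many}
\meas\{q\in\mathscr K':|X_{t_i}(q)|>\varepsilon/2\text{ for }i=1,\dots,k\}\le Ch^k .
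\end{equation}

\emph{Step 4. Conclusion.} Let $\mathscr N$ be the set of $q\in\mathscr K'$ for which the average in the lemma exceeds $\varepsilon$ in absolute value. This average differs from $\frac1\tau\int_0^\tau X_t(q)\,dt$ by at most $2Lh/\tau$, which is below $\varepsilon/4$ for large $\lambda$. Since $|X_t|\le L$, for $q\in\mathscr N$ the set
\[
\{t\in[0,\tau]:|X_t(q)|>\varepsilon/2\}
\]
has measure at least $\varepsilon\tau/(4L)$. Choose $k$ points from it one after another. At each choice, the spacing requirement excludes measure at most $2k\delta\tau=\varepsilon\tau/(8L)$. So the spaced tuples drawn from this set have measure at least $(\varepsilon\tau/(8L))^k$. By Fubini's theorem and (\ref{many}),
\[
\Big(\frac{\varepsilon\tau}{8L}\Big)^k\meas\mathscr N\le C\tau^kh^k .
\]
Finally, $h^k=\lambda^{-(n+d+2)}$. $\square$

\subsection{Averaging along All Inputs}

We now pass from one curve to the whole family $\mathscr A$.

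\begin{theorem}\label{thm:typ}
Assume (C1)--(C4) and (\ref{kalman}), and let $H_0:\Lambda\to\R^l$ be Lipschitz. For almost every $p\in\mathscr P$ there is $\lambda_0$ such that (P1) and (P2) hold for $H=H_0+p$ and all $\lambda\ge\lambda_0$. Moreover, in any ball of $\mathscr P$, the set of $p$ for which (P1) fails at some $\lambda\ge\lambda_*$ has outer measure $O(1/\lambda_*)$.
\end{theorem}

\noindent\textbf{Proof.} Fix a ball $\mathscr K\subset\mathscr P$ about the origin. The maps $H=H_0+p$, $p\in\mathscr K$, have a common bound and a common Lipschitz constant on $\Lambda$. In particular, $\rho\le R\lambda$ for $\lambda\ge1$, with $R$ independent of $p\in\mathscr K$.

\emph{Property (P1).} Put $\varepsilon=\varepsilon_*/(n+2+L)$, and make the following choices in turn.
\begin{itemize}
\item Take $c$ from (C4) with $\eta=\varepsilon$.
\item Take $\kappa>0$ so that $J$ changes by at most $\varepsilon$ when $t$ and $y$ each change by at most $\kappa$.
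\item Take a finite set $\Theta\subset\R$ such that each $J(t,\cdot)$ is uniformly within $\varepsilon$ of some $J(\theta,\cdot)$, $\theta\in\Theta$. Each entry $g$ of these finitely many matrices is a partial derivative of a bounded function.
\item Take $\tau\le\min\{\varepsilon_*,\kappa/(2N(M+1))\}$ so small that Lemma \ref{lem:curve} applies to all these entries.
\end{itemize}

Let $\mu$ be a positive integer. Consider the triples $(y_0,\xi,\lambda)$ in which $\|y_0\|\le R(\mu+1)$, $\lambda\in[\mu,\mu+1]$, and $\xi\in\mathscr S$ has $0$ as a $c$-regular moment. To such a triple and to $p\in\mathscr K$, attach the curve
\[
\gamma(\sigma)=e^{A\sigma}y_0+\lambda\int_0^\sigma e^{A(\sigma-s)}BH(\xi(s))\,ds,\qquad0\le\sigma\le1 .
\]
There is $\delta_0>0$, independent of $\mu$ and $p$, such that $\gamma$ moves by at most $\kappa/2$ when $y_0$ and $\lambda$ move by at most $\delta_0$ and $\xi$ moves by at most $\delta_0/\mu$. By (C3), we can select $O(\mu^{n+d})$ triples, independently of $p$, which approximate every triple with this accuracy.

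The curve of a selected triple has the form $\psi+\lambda v_p$, with $\psi$ independent of $p$. Let $\mathscr N_\mu$ be the set of $p\in\mathscr K$ such that $|\frac1\tau\int_0^\tau g(\gamma(\sigma))\,d\sigma|>\varepsilon$ for some selected triple and some entry $g$. Lemma \ref{lem:curve} gives
\begin{equation}\label{sum}
\meas\mathscr N_\mu\le C\mu^{n+d}\mu^{-(n+d+2)}=C\mu^{-2}.
\end{equation}

Now let $p\in\mathscr K\setminus\mathscr N_\mu$ and $\lambda\in[\mu,\mu+1]$. Let $y$ be an approximate response to $x\in\mathscr A$ on $[t_0,t_0+2]$, and let $t\in[t_0,t_0+1]$ be $c$-regular for $x$. On $[0,\tau]$, the function $y(t+\cdot)$ differs from the curve of the triple $(y(t),x(t+\cdot),\lambda)$ by at most $N(M+1)\tau\le\kappa/2$. So it is within $\kappa$ of the curve $\gamma$ of a selected triple. For a suitable $\theta\in\Theta$,
\[
\Big\|\frac1\tau\int_t^{t+\tau}J(s,y(s))\,ds\Big\|\le2\varepsilon+\Big\|\frac1\tau\int_0^\tau J(\theta,\gamma(\sigma))\,d\sigma\Big\|\le(n+2)\varepsilon .
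\]
The other moments $t\in[t_0,t_0+1]$ have measure at most $\varepsilon$, and at them the left-hand side is at most $L$. Hence the integral in (P1) is at most $(n+2+L)\varepsilon=\varepsilon_*$. Both assertions about (P1) follow from (\ref{sum}) and the Borel--Cantelli lemma.

\emph{Property (P2).} The closure $\overline{\mathscr S}$ is compact, and it satisfies the covering bound in (C3). No element of it is constant on an interval. Indeed, by (C4) with $\eta=\ell/4$, the first half of any interval of length $\ell\le1$ contains a $c$-regular moment. So every input has oscillation at least $c\min\{c,\ell/2\}$ on that interval, and this bound passes to limits.

Let $\xi,\bar\xi\in\overline{\mathscr S}$ with $\xi(0)\ne\bar\xi(0)$. On a short interval $[0,\ell]$ their images are disjoint. Choose $t_1,\dots,t_k$ in this interval so that the points $\xi(t_i)$ are distinct. Let $b$ be a nonzero row of $B$, and put
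\[
\Psi_{\xi,\bar\xi}(H)=\big(bH(\xi(t_i))-bH(\bar\xi(t_i))\big)_{i=1}^k\in\R^k .
\]
Polynomials of degree $2k-1\le D$ interpolate arbitrary values at any $2k$ or fewer distinct points. So $\Psi_{\xi,\bar\xi}$ maps $\mathscr P$ onto $\R^k$. With the same $t_i$, it has a uniformly bounded right inverse for all pairs in a neighborhood $\mathscr U$ of $(\xi,\bar\xi)$ in $\overline{\mathscr S}\times\overline{\mathscr S}$.

Cover $\mathscr U$ by $O(\delta^{-2d})$ subsets of diameter $O(\delta)$, and mark one pair in each. Suppose that $p\in\mathscr K$ and that $\Psi(H_0+p)=0$ for some pair in one of these subsets. Then $\|\Psi(H_0+p)\|\le C\delta$ for the marked pair, which confines $p$ to a set of measure $O(\delta^k)$. Since $k>2d$, letting $\delta\to0$ shows that the $p\in\mathscr K$ for which $\Psi(H_0+p)$ vanishes somewhere on $\mathscr U$ form a null set.

Countably many such neighborhoods cover all pairs with $\xi(0)\ne\bar\xi(0)$. So, for almost every $p$, the continuous function
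\[
(\xi,\bar\xi)\mapsto\max_{s\in[0,1]}\|BH(\xi(s))-BH(\bar\xi(s))\|
\]
is positive on all these pairs. On the compact set where $\|\xi(0)-\bar\xi(0)\|\ge\epsilon_0$, it is bounded below by a positive number. This is (P2). $\square$

\section{Chaos Through a Cascade of Almost Periodic Solutions}\label{s:cascade}

In this section, $\mathscr A$ is a family of solutions of
\begin{equation}\label{gen}
x'=F(t,x)
\end{equation}
which lie in $\Lambda$ for all $t$. The function $F$ is continuous and $T$-periodic in $t$, and it may be independent of $t$. We add one condition.

\begin{enumerate}
\item[\bf(C5)] $F$ is Lipschitz in $x$ on $\Lambda$, uniformly in $t$. For every solution that lies in $\Lambda$ for all $t$, the set $\{t:x'(t)=0\}$ has measure zero.
\end{enumerate}

The second requirement holds, for instance, for an autonomous system with no equilibrium in $\Lambda$.

\begin{lemma}\label{lem:ode}
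Condition (C5) implies (C3) with $d=m+1$, and (C4).
\end{lemma}

\noindent\textbf{Proof.} Put $V=\max_{\R\times\Lambda}\|F\|$. By periodicity, every segment has the form $x(t+\cdot)$, where $t\in[0,T]$ and $x$ is a solution lying in $\Lambda$ for all time. Suppose that $|t-\bar t|\le\delta$ and $\|x(t)-\bar x(\bar t)\|\le\delta$. Then $\|x(t)-\bar x(t)\|\le(1+V)\delta$, and by the Gronwall inequality the two segments are $O(\delta)$-close. This gives (C3).

The set of all such segments $\xi$ is compact in $C^1[0,1]$. For each $\eta>0$ there is $c'>0$ with $\meas\{\|\xi'\|\le c'\}\le\eta$ for all of them. Otherwise, a limit segment would have $\xi'=0$ on a set of measure at least $\eta$. The derivatives $x'$ are uniformly equicontinuous. So there is $c>0$ such that every moment with $\|x'(t)\|>c'$ is $c$-regular. $\square$

\medskip
We use the notions of \cite{AF}. The family $\mathscr A$ is \emph{sensitive} if there are $\epsilon_0,\Delta>0$ with the following property. For all $x\in\mathscr A$ and $\delta_0>0$ there are $\bar x\in\mathscr A$ and $t_0$ such that $\|x(t_0)-\bar x(t_0)\|<\delta_0$, while $\|x-\bar x\|>\epsilon_0$ on a subinterval of $[t_0,\infty)$ of length $\Delta$. System (\ref{main}) \emph{replicates the sensitivity} if the family $\{\phi_x:x\in\mathscr A\}$ is sensitive.

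At the limit of a period-doubling cascade, one takes for $\mathscr A$ a sensitive family containing the infinitely many periodic solutions of the cascade. The next theorem gives chaos through a cascade of almost periodic solutions in that situation.

\begin{theorem}\label{thm:casc}
Assume (C1), (C2), (C5) and (\ref{kalman}). Let $\mathscr A$ be sensitive, and let $H_0$ be Lipschitz. For almost every $p\in\mathscr P$ and all sufficiently large $\lambda$, system (\ref{main}) with $H=H_0+p$ replicates the sensitivity. Each periodic $x\in\mathscr A$ produces an almost periodic solution $\phi_x$. These solutions are distinct and lie in a bounded region.
\end{theorem}

\noindent\textbf{Proof.} Properties (P1) and (P2) hold by Lemma \ref{lem:ode} and Theorem \ref{thm:typ}. The statements on almost periodic solutions follow from Lemmas \ref{lem:bdd} and \ref{lem:sep}.

Given $\epsilon>0$, take $\delta$ and $E$ from Lemma \ref{lem:bdd}(iii). By the Gronwall inequality, there is $\delta_0$ such that $\|x(t_0)-\bar x(t_0)\|<\delta_0$ implies $\|x-\bar x\|<\delta$ on $[t_0-E,t_0+2]$. For $x\in\mathscr A$, take $\bar x$ and $t_0$ from the sensitivity of $\mathscr A$. Then $\|\phi_x(t_0)-\phi_{\bar x}(t_0)\|<\epsilon$. By Lemma \ref{lem:sep}, $\|\phi_x-\phi_{\bar x}\|>\epsilon_2$ on a subinterval of $[t_0,\infty)$ of length $\overline\Delta$. Neither $\epsilon_2$ nor $\overline\Delta$ depends on $x$ or $\epsilon$. $\square$

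\section{Li-Yorke Chaos with Infinitely Many Almost Periodic Motions}\label{s:LY}

We return to a general family $\mathscr A$. Two functions are \emph{proximal} if, for every $\epsilon>0$, their distance is below $\epsilon$ on arbitrarily long intervals. They are \emph{frequently separated} if, for some $\epsilon_0,\Delta>0$, their distance exceeds $\epsilon_0$ on infinitely many disjoint intervals of length at least $\Delta$.

\begin{definition}[\cite{AF}]\label{def}
A family of functions is Li-Yorke chaotic with infinitely many almost periodic motions if it has disjoint subsets $\mathscr R$ and $\mathscr D$ such that:
\begin{itemize}
\item[i.] $\mathscr R$ is countably infinite and consists of almost periodic functions;
\item[ii.] $\mathscr D$ is uncountable, and any two different members of it are proximal and frequently separated;
\item[iii.] each member of $\mathscr D$ is frequently separated from each member of $\mathscr R$.
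\end{itemize}
\end{definition}

When the bounded solutions are unique, we write $\mathscr B=\{\phi_x:x\in\mathscr A\}$.

\begin{lemma}\label{lem:LY}
Assume (C1), (C2), (P1) and (P2). If $\mathscr A$ is chaotic in the sense of Definition \ref{def}, then so is $\mathscr B$.
\end{lemma}

\noindent\textbf{Proof.} The map $x\mapsto\phi_x$ is one-to-one by Lemma \ref{lem:sep}. It preserves almost periodicity and proximality by parts (ii) and (iii) of Lemma \ref{lem:bdd}. If $x$ and $\bar x$ are frequently separated, then $\|x(t)-\bar x(t)\|>\epsilon_0$ at infinitely many moments whose mutual distances exceed $2$. Lemma \ref{lem:sep} then shows that $\phi_x$ and $\phi_{\bar x}$ are frequently separated. So the images of $\mathscr R$ and $\mathscr D$ satisfy Definition \ref{def}. $\square$

\medskip
This lemma contains Theorem 4.1 of \cite{AF}. There $G_1=0$, so (P1) is automatic, and the lower Lipschitz bound on $H$ gives (P2). We can now prove the main result.

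\begin{theorem}\label{thm:main}
Let $\mathscr A$ satisfy (C3) and (C4) and be chaotic in the sense of Definition \ref{def}. Let $\mathscr P$ consist of the polynomial maps of degree at most $D$, where $D\ge20n^2(n+d+2)$. The following statements are equivalent.
\begin{enumerate}
\item[(a)] The pair $(A,B)$ satisfies the rank condition (\ref{kalman}).
\item[(b)] For every $G$ satisfying (C1) and (C2), every Lipschitz $H_0$, and almost every $p\in\mathscr P$, there is $\lambda_0$ such that the following holds for $H=H_0+p$ and all $\lambda\ge\lambda_0$. For each $x\in\mathscr A$, system (\ref{main}) has a unique bounded solution, which attracts all solutions exponentially, and $\mathscr B$ is Li-Yorke chaotic with infinitely many almost periodic motions.
\end{enumerate}
If (a) fails, there is a $G$ satisfying (C1) and (C2) such that (\ref{main}) has no almost periodic solution for any $\lambda$, $H$ and $x$.
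\end{theorem}

\noindent\textbf{Proof.} Statement (a) implies (b) by Theorem \ref{thm:typ} and Lemmas \ref{lem:bdd} and \ref{lem:LY}. It remains to prove the last assertion, which also shows that (b) implies (a).

Johnson \cite{John} constructed real almost periodic functions $a$ and $b$ such that
\begin{equation}\label{john}
z'=a(t)z+b(t)
\end{equation}
has a bounded solution $z_0$ but no almost periodic solution. The mean value of $a$ is zero, since otherwise an exponential dichotomy would give an almost periodic solution. Put $R=1+\sup|z_0|$. Choose a smooth $f$ with $f=0$ on $[-R,R]$, $zf(z)>0$ for $|z|>R$, and $f(z)=z^3$ for large $|z|$. We claim that
\begin{equation}\label{john2}
z'=a(t)z+b(t)-f(z)
\end{equation}
has no almost periodic solution either.

Suppose that $z$ is one. It does not solve (\ref{john}), so the almost periodic function $|f(z(t))|$ is not identically zero and has positive mean. The function $z_0$ also solves (\ref{john2}), so $w=z-z_0$ never vanishes. Wherever $f(z)\ne0$, it has the sign of $w$. Hence
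\[
(\ln|w|)'=a-\frac{|f(z)|}{|w|}\le a-\frac{|f(z)|}{\sup|w|}.
\]
The right-hand side has negative mean, so $w(t)\to0$ as $t\to\infty$. Almost periodicity then gives $\sup|z|\le R-1$. Thus $f(z)\equiv0$, a contradiction.

Now suppose that (\ref{kalman}) fails. The columns of $B,AB,\dots,A^{n-1}B$ span a proper $A$-invariant subspace. Let $\pi:\R^n\to\R^{n'}$, $n'\ge1$, be a linear surjection with this kernel, and let $\pi^+$ be a right inverse. Then $\pi B=0$ and $\pi A=\bar A\pi$, where the eigenvalues of $\bar A$ have negative real parts. By Lyapunov's theorem, we may choose coordinates in $\R^{n'}$ in which $\langle\bar A\zeta,\zeta\rangle<0$ for $\zeta\ne0$. Put
\[
\mathcal F(t,\zeta)=\big(a(t)\zeta_1+b(t)-f(\zeta_1),\,-\zeta_2,\dots,-\zeta_{n'}\big).
\]
There is $R_1>0$ such that $\langle\mathcal F(t,\zeta),\zeta\rangle\le-1$ for $\|\zeta\|\ge R_1$. Let $\chi:\R^{n'}\to[0,1]$ be smooth, compactly supported, and equal to $1$ for $\|\zeta\|\le R_1$. Define
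\[
G_0=0,\qquad G_1(t,y)=\chi(\pi y)\,\pi^+\big(\mathcal F(t,\pi y)-\bar A\pi y\big).
\]
Conditions (C1) and (C2) hold. For any $\lambda$, $H$ and $x$, and any solution $y$ of (\ref{main}), the function $\zeta=\pi y$ satisfies
\[
\zeta'=\chi(\zeta)\mathcal F(t,\zeta)+(1-\chi(\zeta))\bar A\zeta .
\]
For $\|\zeta\|\ge R_1$, the derivative of $\|\zeta\|^2$ is bounded above by a negative constant. So a solution bounded on $\R$ stays in the ball $\|\zeta\|\le R_1$, and its first coordinate solves (\ref{john2}). Therefore $y$ cannot be almost periodic. $\square$

\section{An Example}\label{s:ex}

As the source of chaos, we take the Duffing equation with relay used in \cite[Section 5]{AF},
\begin{equation}\label{duf}
x_1'=x_2,\qquad x_2'=-\tfrac{11}2x_1-x_2-0.0003x_1^3+\sin(2\pi t)+\nu(t).
\end{equation}
Here $\nu=3.6$ on $(\theta_{2i},\theta_{2i+1}]$ and $\nu=1.3$ on $(\theta_{2i-1},\theta_{2i}]$. The switching moments are $\theta_i=i+\kappa_i$, where $\kappa_i\in[0,1]$ and $\kappa_{i+1}=3.9\kappa_i(1-\kappa_i)$. By \cite{Akh09,AF}, these equations have a uniformly bounded family $\mathscr A$ of solutions which is Li-Yorke chaotic with infinitely many periodic motions.

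The functions in $\mathscr A$ have bounded derivatives. The segment starting at $t$ is determined by the parity of $\lfloor t\rfloor$ and by the four numbers $x_1(t)$, $x_2(t)$, $t-\lfloor t\rfloor$ and $\kappa_{\lfloor t\rfloor}$. By the Gronwall inequality, it is a Lipschitz function of these numbers. So (C3) holds with $d=4$.

Every limit of segments solves an equation of the same form. Between switching moments, $x_2$ is analytic. It cannot vanish on an interval, since $\sin(2\pi t)$ would then be constant on a subinterval. Its zero set therefore has measure zero. The compactness argument of Lemma \ref{lem:ode}, applied to the coordinate $x_1$, gives (C4).

Next, consider the oscillator
\begin{equation}\label{osc}
u''+\tfrac32u'+2u+K\sin u=\tfrac32\sin\big(t/\sqrt2\big)+\tfrac12\sin(\pi t)+\lambda H(x_1(t),x_2(t)),
\end{equation}
where $H$ is scalar and $K$ is any real number. It has the form (\ref{main}) with $G_0=0$ and
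\[
A=\begin{pmatrix}0&1\\-2&-3/2\end{pmatrix},\qquad B=\begin{pmatrix}0\\1\end{pmatrix},\qquad
G_1=\Big(-K\sin y_1+\tfrac32\sin\big(t/\sqrt2\big)+\tfrac12\sin(\pi t)\Big)B .
\]
The matrix $[B,AB]$ is invertible. Fix $K$ and $D\ge640$. By Theorem \ref{thm:main}, for almost every polynomial $H$ of degree at most $D$ and all large $\lambda$, the bounded solutions of (\ref{osc}) form a Li-Yorke chaotic set with infinitely many almost periodic motions. The same holds for almost every such polynomial perturbation of any given Lipschitz coupling.

The theorem of \cite{AF} would require $|K|<\omega/N\le3/4$. It would also require $H$ to be one-to-one on a planar region, which is impossible for a continuous scalar function.

\section{Conclusions}\label{s:con}

Chaos with infinitely many almost periodic motions can be replicated by a response that is not contracting, through a coupling that is not one-to-one. For typical strong couplings, the Kalman rank condition decides exactly when this is possible for all bounded smooth nonlinearities.

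The result has limits. The threshold $\lambda_0$ is not explicit, and it depends on $G$, as does the null set of couplings. The nonsmooth part $G_0$ must still have a small Lipschitz constant. Conditions (C3) and (C4) are not needed in \cite{AF}, and (C4) excludes attractors that contain an equilibrium.

Some restrictions of this kind are unavoidable for global convergence. The equation $y'=-y+10\sin y+c$ has at least three equilibria for every constant $c$. So no gain gives a unique bounded solution for an input at rest, or for a constant coupling. The same nonlinearity keeps several bounded solutions under any sufficiently weak forcing. We do not know whether Theorem \ref{thm:main} holds for all bounded Lipschitz nonlinearities, or with affine couplings in place of polynomials of high degree.

\end{document}
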